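\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[small]{titlesec}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{\bf \Large Stochastic Dominance from the Maximum of a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pomatto, Strack and Tamuz showed that if one gamble has a higher mean than another, then it becomes first-order stochastically dominant once a suitable independent noise is added to both. We give a short proof of their theorem in its full strength. The noise is the difference between the maxima of two random walks, and dominance follows by giving each walk one more step. Their companion theorem on second-order dominance follows as a corollary.
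\end{abstract}

\section{Introduction}

Two people who both prefer more money to less may well disagree about a pair of gambles. Background risk can remove the disagreement. \citet*{pst}, henceforth PST, prove that whenever $\EE[X] > \EE[Y]$, some independent $Z$ makes $X+Z$ dominate $Y+Z$ in the first-order sense. The gambles need only have finite means, and if all their moments are finite then so are those of $Z$.

The original proof goes through a lemma of \citet{rs}, by which a signed measure of total mass one can be made positive by convolution. Here we give a direct argument. Imagine playing $X$ over and over, each time for a price slightly below its mean. The accumulated loss has a finite maximum, and the background risk of bearing this maximal loss makes $X$ dominate the price. A mirror-image risk makes a slightly lower price dominate $Y$. The sum of the two risks is the required $Z$. The only probabilistic theorem we use is the law of large numbers, and dominance is verified without any estimate.

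The facts about random walks that we need are classical, and we prove them below. The distributional identity satisfied by the maximum is due to \citet{lindley}. The condition for its moments to be finite is due to \citet{kw}, and we derive it by a standard drift argument \citep[see][]{kingman, tweedie}. Chaining two comparisons by summing their noises is a device from Corollary~1 of PST. Our contribution is the observation that these ingredients prove the theorem.

As far as we know, the route through the Ruzsa--Sz\'ekely lemma has until now been the only one that covers all gambles. The recent extension to higher orders by \citet*{gzh} relies on the same lemma. \citet{tarsney} found, independently of PST, that background risk can create dominance. Short proofs based on Laplace noise are given by \citet*{mpst} for bounded gambles, and by \citet*[Lemma 3.1]{fmt} for gambles with exponential moments. Laplace noise, however, can fail even for gambles whose moments are all finite.

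Section~\ref{sec:main} states the theorems and describes the construction, and Section~\ref{sec:discussion} compares it with earlier ones. Appendix~\ref{sec:proof1} contains the entire proof of the main theorem. The other two appendices deduce further results of PST from it.

\section{Definitions and Main Results}
\label{sec:main}

Let $F_X$ be the cumulative distribution function (cdf) of a random variable $X$. \emph{First-order dominance}, $X \geq_1 Y$, means that $F_X \leq F_Y$ pointwise. This is the same as asking that $\EE[\phi(X)] \geq \EE[\phi(Y)]$ whenever $\phi \colon \RR \to \RR$ is increasing and both sides are defined. Asking this only of increasing concave $\phi$ gives \emph{second-order dominance}, $X \geq_2 Y$. The strict relations $>_1$ and $>_2$ require in addition that the two distributions differ.

The order $\geq_1$ is reversed by a change of sign. It is preserved when an independent $W$ is added to both sides, because $F_{X+W}(t) = \EE[F_X(t-W)]$. Following PST, we call $Z'$ \emph{noisier} than $Z$ when $Z' = Z+W$ with $W$ independent of $Z$. For an integer $n \geq 1$, let $\cP_n$ be the class of random variables with $\EE[|X|^n] < \infty$, and let $\cP_\infty = \bigcap_n \cP_n$. As usual, we enlarge the probability space when new independent variables are needed.

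The main theorem is the following. We include the statement about finitely many moments, which PST obtain in the course of their proof.

\begin{theorem}[Pomatto, Strack and Tamuz]
\label{thm:first}
Suppose $X, Y \in \cP_1$ and $\EE[X] > \EE[Y]$. Then some $Z$ independent of $(X,Y)$ satisfies
\[
  X + Z >_1 Y + Z,
\]
as does every noisier $Z'$ independent of $(X,Y)$. This $Z$ lies in $\cP_n$ whenever $X, Y \in \cP_{n+1}$, and hence in $\cP_\infty$ whenever $X, Y \in \cP_\infty$.
\end{theorem}

PST prove their second theorem by a separate application of the Ruzsa--Sz\'ekely lemma. We deduce it from Theorem~\ref{thm:first}, applied to an auxiliary pair of gambles.

\begin{theorem}[Pomatto, Strack and Tamuz]
\label{thm:second}
Suppose $X, Y \in \cP_2$ have the same mean and $\Var[X] < \Var[Y]$. Then some $Z$ independent of $(X,Y)$ satisfies
\[
  X + Z >_2 Y + Z,
\]
as does every noisier $Z'$ independent of $(X,Y)$. This $Z$ lies in $\cP_n$ whenever $X, Y \in \cP_{n+2}$, and hence in $\cP_\infty$ whenever $X, Y \in \cP_\infty$.
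\end{theorem}

\subsection{Proof Sketch and Discussion}

Pick any two prices $a$ and $b$ with $\EE[X] > a > b > \EE[Y]$, and let $(X_i)$ and $(Y_i)$ be mutually independent copies of $X$ and of $Y$. The noise in Theorem~\ref{thm:first} is
\begin{equation}
\label{eq:noise}
  Z = B - A, \qquad
  A = \sup_{k \geq 0}\, \sum_{i=1}^k (a - X_i), \qquad
  B = \sup_{k \geq 0}\, \sum_{i=1}^k (Y_i - b).
\end{equation}
Both walks drift downward, so $A$ and $B$ are finite. Now insert one more step, $Y-b$, at the start of the second walk. The new walk has the same distribution as the old one, and its maximum is at least $Y - b + B$. Hence $b + B \geq_1 Y + B$. In the same way $X - A \geq_1 a - A$. With both risks present, $X$ dominates $a$, which strictly dominates $b$, which dominates $Y$.

For an example, let $X$ pay $1$ with probability $2/3$ and $-1$ otherwise, and let $a = 0$. The gambler's ruin formula gives $\PP[A = k] = 2^{-k-1}$ for $k \geq 0$. The distribution of $X - A$ is then that of $-A$, except that mass $1/3$ has moved up from $0$ to $1$.

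PST also point out that the noise can be made nearly Gaussian. This turns out to follow from the statement of Theorem~\ref{thm:first} alone.

\begin{remark}
\label{rem:gauss}
Given $\varepsilon \in (0,1)$, the noise in Theorem~\ref{thm:first} can be chosen to have cdf $(1-\varepsilon) G + \varepsilon H$, where $G$ is a centered Gaussian cdf and $H$ is some other cdf.
\end{remark}

\section{Discussion}
\label{sec:discussion}

\paragraph{The Original Proof} PST treat $F_Y - F_X$, suitably normalized, as the density of a signed measure. Making this measure positive takes Gaussian smoothing, a total variation estimate to select the variance, a comparison of two Gaussian densities, and a geometric series of convolution powers designed to absorb the error. None of these steps is needed for \eqref{eq:noise}. What replaces them is the passage through sure amounts: a comparison between a gamble and a constant involves a single random walk, and is settled by Lindley's identity.

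\paragraph{Laplace Noise} The arguments of \citet{mpst} and \citet{fmt} cannot give Theorem~\ref{thm:first} in full. Let $Y = 0$, and let $X$ be a constant minus a lognormal variable, with $\EE[X] > 0$. Then $X, Y \in \cP_\infty$. If $Z$ has density $\frac{r}{2} \ee^{-r|z|}$, Fatou's lemma gives
\[
  \liminf_{t \to -\infty} \frac{F_{X+Z}(t)}{F_Z(t)}
  = \liminf_{t \to -\infty} \EE\left[\frac{F_Z(t-X)}{F_Z(t)}\right]
  \geq \EE\left[\ee^{-rX}\right] = \infty,
\]
so dominance fails for every $r > 0$. The tails of the noise have to be adapted to those of the gambles, which the maxima in \eqref{eq:noise} do automatically.

\paragraph{Uniformity} Like the noise in the main theorem of PST, ours depends on the distributions of $X$ and $Y$. Finding one noise for a whole class of bounded gambles is a separate question, for which we refer to Theorem~3 of PST and to \citet{mpst}.

\newpage
\appendix

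\section{Proof of Theorem~\ref{thm:first}}
\label{sec:proof1}

\begin{lemma}[Lindley; Kiefer and Wolfowitz]
\label{lem:max}
Let $D, D_1, D_2, \ldots$ be i.i.d.\ with finite mean $-\mu < 0$, and let
\[
  M = \sup\{0,\; D_1,\; D_1 + D_2,\; \ldots\}.
\]
Then $M$ is almost surely finite and $M \geq_1 D + M$. If $D \in \cP_{n+1}$ for some $n \geq 1$, then $M \in \cP_n$.
\end{lemma}

\begin{proof}
By the strong law of large numbers the partial sums tend to $-\infty$, so $M$ is finite. The variable
\[
  \max\{0, D + M\} = \sup\{0,\; D,\; D + D_1,\; D + D_1 + D_2,\; \ldots\}
\]
has the same distribution as $M$, and it is never smaller than $D + M$. Hence $M \geq_1 D + M$.

Now suppose $D \in \cP_{n+1}$. Let $M_k \in \cP_{n+1}$ be the maximum of the walk over the times $0, \ldots, k$, so that $0 \leq M_k \uparrow M$. As above, $\max\{0, D + M_k\}$ is distributed as $M_{k+1}$. For $x \geq 0$ we have
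\[
  \max\{0, D + x\}^{n+1} \leq (D + x)^{n+1} + |D|^{n+1},
\]
since $|D + x| \leq |D|$ whenever $D + x < 0$. Because $D$ is independent of $M_k$, it follows that
\[
  0 \leq \EE[M_{k+1}^{n+1}] - \EE[M_k^{n+1}] \leq \EE[p(M_k)],
\]
where $p(x) = \EE\left[(D + x)^{n+1} + |D|^{n+1}\right] - x^{n+1}$. This is a polynomial with leading term $-(n+1)\mu x^n$, so there is a constant $C$ such that $p(x) \leq C - \mu x^n$ for all $x \geq 0$. Thus $\EE[M_k^n] \leq C/\mu$ for every $k$, and $\EE[M^n] \leq C/\mu$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Fix $a$ and $b$ with $\EE[X] > a > b > \EE[Y]$. Let $A$ and $B$ be the maxima given by Lemma~\ref{lem:max} for $D = a - X$ and for $D = Y - b$, chosen so that $A$, $B$ and $(X,Y)$ are independent. The lemma says that $A \geq_1 a - X + A$ and $B \geq_1 Y - b + B$, that is,
\[
  X - A \geq_1 a - A \qquad \text{and} \qquad b + B \geq_1 Y + B.
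\]
Add $B$ to the first relation and $-A$ to the second. With $Z = B - A$ we obtain
\begin{equation}
\label{eq:chain}
  X + Z \;\geq_1\; a + Z \;>_1\; b + Z \;\geq_1\; Y + Z.
\end{equation}
The middle relation is true of any random variable $Z$, because $a > b$ and a cdf cannot be periodic. Therefore $X + Z >_1 Y + Z$.

Let $Z' = Z + W$ be noisier than $Z$ and independent of $(X,Y)$. Only the distribution of $Z'$ matters, so we may take $W$ independent of $(X,Y,Z)$. Adding $W$ to the two outer relations shows that \eqref{eq:chain} holds for $Z'$ too. Finally, if $X, Y \in \cP_{n+1}$, then $A, B \in \cP_n$ by the lemma, and so $Z \in \cP_n$.
\end{proof}

The strong law was used only for convenience, and can be replaced by the argument of \citet{garsia}. In the notation of Lemma~\ref{lem:max}, $\EE[\max\{D, -M_k\}] = \EE[M_{k+1}] - \EE[M_k] \geq 0$. If $M$ were almost surely infinite, dominated convergence would give $\EE[D] \geq 0$. Hence the tail event $\{M = \infty\}$ has probability less than one, and therefore zero.

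\section{Proof of Theorem~\ref{thm:second}}
\label{sec:proof2}

Let $\Delta = F_Y - F_X$, so that $\Delta(t) = \EE[I(t)]$ for $I(t) = \mathbf{1}_{\{Y \leq t\}} - \mathbf{1}_{\{X \leq t\}}$. For every $n \geq 0$,
\begin{equation}
\label{eq:bound}
  \int_\RR |t|^n\, |I(t)| \,\dd t \leq |X|^{n+1} + |Y|^{n+1}.
\end{equation}
Let $g$ be a Borel function of at most linear growth, and let $\phi$ be an indefinite integral of $g$. Then $\phi(X) - \phi(Y) = \int g(t) I(t) \,\dd t$, so by \eqref{eq:bound} and Fubini's theorem
\begin{equation}
\label{eq:parts}
  \EE[\phi(X) - \phi(Y)] = \int_\RR g(t) \Delta(t) \,\dd t.
\end{equation}
The choices $g(t) = 1$ and $g(t) = t$ give
\[
  \int_\RR \Delta(t) \,\dd t = 0
  \qquad \text{and} \qquad
  \int_\RR t \Delta(t) \,\dd t = \tfrac{1}{2}\left(\Var[X] - \Var[Y]\right) < 0.
\]
Thus the negative and positive parts $\Delta^-$ and $\Delta^+$ have the same integral $c > 0$. Let $U$ and $V$ have densities $\Delta^-/c$ and $\Delta^+/c$, respectively. By \eqref{eq:bound} they are integrable, and they lie in $\cP_{n+1}$ whenever $X, Y \in \cP_{n+2}$. The last display shows that $\EE[U] > \EE[V]$.

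In view of Theorem~\ref{thm:first} applied to $U$ and $V$, it now suffices to show that for any $Z$ independent of $(X,Y,U,V)$,
\[
  U + Z >_1 V + Z \quad \text{implies} \quad X + Z >_2 Y + Z.
\]
For bounded $g$, apply \eqref{eq:parts} to $g(\cdot + z)$ and integrate $z$ against the distribution of $Z$. This is legitimate because $|\phi(X+z) - \phi(Y+z)| \leq |X - Y| \sup |g|$, and it gives
\begin{equation}
\label{eq:transfer}
  \EE[\phi(X+Z) - \phi(Y+Z)] = c\, \big(\EE[g(V+Z)] - \EE[g(U+Z)]\big).
\end{equation}
First let $g$ be the indicator of a bounded interval to which $U + Z$ and $V + Z$ assign different probabilities. Then $\phi$ is bounded, and \eqref{eq:transfer} shows that $X + Z$ and $Y + Z$ have different distributions.

Next let $\phi$ be increasing and concave, with bounded right derivative $g$. Since $g$ is decreasing, \eqref{eq:transfer} is nonnegative. So $\EE[\phi(X+Z)] \geq \EE[\phi(Y+Z)]$ as soon as either side is defined.

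Finally, let $\phi$ be any increasing concave function for which both expectations are defined. We may assume $\EE[\phi(X+Z)] < +\infty$. Obtain $\phi_k$ by replacing $\phi$, to the left of $-k$, with its right tangent at $-k$. Then $\phi_k \downarrow \phi$ and $\phi_k \leq \max\{\phi, \phi(0)\}$. The previous case gives
\[
  \EE[\phi_k(X+Z)] \geq \EE[\phi_k(Y+Z)] \geq \EE[\phi(Y+Z)],
\]
and the left side tends to $\EE[\phi(X+Z)]$ by monotone convergence. \qed

\section{Proof of Remark~\ref{rem:gauss}}
\label{sec:proof3}

Take $Z$ from Theorem~\ref{thm:first}, and let $Z' = Z + W$ with $W$ an independent centered Gaussian of variance $s^2 + t^2$, where $s, t > 0$. Then $Z'$ also satisfies all the conclusions of the theorem. By the Cauchy--Schwarz inequality,
\[
  \frac{(x - z)^2}{s^2 + t^2} \leq \frac{x^2}{s^2} + \frac{z^2}{t^2}.
\]
Hence the density $f$ of $Z'$ and the centered Gaussian density $\gamma$ of variance $s^2$ satisfy
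\[
  f(x) = \frac{\EE\left[\ee^{-(x-Z)^2/(2s^2+2t^2)}\right]}{\sqrt{2\pi(s^2+t^2)}}
  \geq \frac{s}{\sqrt{s^2+t^2}}\; \EE\left[\ee^{-Z^2/(2t^2)}\right] \gamma(x).
\]
With $s = t^2$ and $t \to \infty$, the coefficient of $\gamma(x)$ tends to $1$. So for large $t$ the function $f - (1-\varepsilon)\gamma$ is nonnegative, and is therefore $\varepsilon$ times a probability density. \qed

\end{document}
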